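# Minimal output entropy of Cartan cloning channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V_N$ be the irreducible representation of highest weight $N\omega$ of a compact semisimple Lie group. The Cartan product defines a covariant quantum channel from $V_N$ to $V_{N+k}$. For symmetric powers of the defining representation of $SU(d)$, Lieb and Solovej showed that coherent states minimise its output entropy. We prove, for every group and every dominant weight $\omega\neq0$, that coherent states are the only minimisers for all but finitely many pairs $(N,k)$. In particular this holds for all $k\ge1$ once $N$ is large. As a consequence we determine the classical capacity of these channels.

## 1. Introduction

Let $G$ be a compact, connected, simply connected Lie group and $\omega\ne0$ a dominant integral weight. Write $V_N$ for the irreducible representation of highest weight $N\omega$, and $d_N$ for its dimension. The *coherent states* in $V_N$ are the $G$-translates of the unit highest weight vectors. Up to phase they are parametrised by a flag manifold $\mathcal X$. The orthogonal projection $P:V_N\otimes V_k\to V_{N+k}$ onto the Cartan component defines the *Cartan cloning channel*
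$$\Phi_{N,k}(\tau)=\frac{d_N}{d_{N+k}}\,P(\tau\otimes 1)P^*,\qquad N,k\geq1 .$$
The problem considered here is whether coherent states minimise the von Neumann entropy $S(\Phi_{N,k}(\tau))$ among all density matrices $\tau$ on $V_N$.

The problem goes back to Wehrl's conjecture on the entropy of Husimi functions. For Glauber coherent states this conjecture was proved by Lieb [L], and Carlen [C] determined the cases of equality. Lieb and Solovej [LS1, LS2] proved its analogue for $SU(2)$ and for the symmetric representations of $SU(d)$. They showed that the output of a coherent state under $\Phi_{N,k}$ majorises every other output, and then let $k\to\infty$. The corresponding theorem for bosonic amplifiers is due to Giovannetti, Holevo and Mari [GHM]. Recently Zhang [Z] settled the limiting problem $k=\infty$ for all compact connected semisimple groups, and Reuvers [R] treated the $U(d)$-covariant channels that add or remove one box of a Young diagram. These results do not cover $\Phi_{N,k}$ at finite $k$ when $\mathcal X$ is, for example, a Grassmannian of higher rank, a spinor variety or a full flag manifold.

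We describe the argument before stating the result. Suppose that non-coherent minimisers exist along a sequence with $N+k\to\infty$.

In the first step we show that these minimisers approach the coherent states. The main tool is the second variation of the entropy along the complexified group, which the quadratic Casimir element allows us to estimate. Testing a second variation in directions dictated by the symmetry is a device of Frank and Lieb [FL].

In the second step we linearise the Euler–Lagrange equation at the nearest coherent state and show that its two sides have different limits. This division into compactness and non-degeneracy follows the pattern of Bianchi and Egnell [BE]. Two difficulties are specific to the present problem. The output has arbitrarily small eigenvalues, so the entropy has no uniform Taylor expansion. Moreover, the limiting problem is trivial when $k/N\to0$. We deal with both by working in the Kubo–Mori metric and measuring every term against the scale $\frac kN\log(1+\frac Nk)$.

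**Theorem 1.1.** *Fix $G$ and $\omega$. For all but finitely many pairs $(N,k)$, a density matrix minimises $S(\Phi_{N,k}(\tau))$ if and only if it is the projection onto a coherent state.*

This is Theorem 5.6 in the main text. It has the following consequence, proved in Subsection 5.4.

**Corollary 1.2.** *For all but finitely many $(N,k)$, the classical capacity of $\Phi_{N,k}$ equals $\log d_{N+k}-S(\Phi_{N,k}(|v_N\rangle\langle v_N|))$, where $v_N$ is a unit highest weight vector.*

**Contents:** Section 2 sets up the semiclassical limits and estimates the output entropy of a coherent state. Section 3 derives the variational conditions. Section 4 shows that minimisers approach coherent states, and Section 5 shows that they are eventually coherent. The Appendix contains a spectral gap estimate needed when $N$ stays bounded.

**Discussion and outlook:** Theorem 1.1 falls short of the full statement by a finite set of pairs for each $(G,\omega)$. We expect this set to be empty, but the proof uses compactness and gives no bound on it. We make no claim about majorisation, or about channels $V_\lambda\to V_{\lambda+\nu}$ with $\lambda$ and $\nu$ not proportional. In the latter case different roots can live on different scales, and new estimates would be needed.

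**Conventions:** Inner products are antilinear in the first variable. We suppress the index of a sequence and pass to subsequences freely. The letters $C,c$ denote positive constants that do not depend on that index.

## 2. Cloning channels and their semiclassical limits

### 2.1. Coherent states and the Cartan product

Let $v\in V_1$ be a unit highest weight vector and $\mathcal X\subset\mathbb P(V_1)$ the orbit of $o=[v]$. Let $n$ be its complex dimension and $db$ its invariant probability measure. We represent points of $\mathcal X$ by unit vectors $b$ and put $b_N=b^{\otimes N}$. Then $V_N$ is the span of the $b_N$ in the symmetric power $S^NV_1$, and
$$d_N\int|b_N\rangle\langle b_N|\,db=1_{V_N}.$$
By Weyl's formula, $d_N=\prod_{i=1}^n(1+c_iN)$ with $c_i>0$. We use the parameters
$$t=\frac kN,\quad x=\frac{t}{1+t},\quad \beta=-\log x,\quad \gamma=t\beta,\quad \Lambda=\log\frac{d_{N+k}}{d_N}.$$
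They satisfy $(\log2)\min(t,1)\le\gamma<1$ and $\Lambda\le n\log(1+t)$.

For $\psi\in V_N$ and a measure $\mu$ on $\mathcal X$ set
$$d\mu_\psi=d_N|\langle b_N,\psi\rangle|^2db,\qquad \mathcal T\mu=\int|b_k\rangle\langle b_k|\,d\mu .$$
Define $M_\psi:V_k\to V_{N+k}$ by $M_\psi y=P(\psi\otimes y)$, so that $\|M_\psi\|\le\|\psi\|$. The resolution of the identity on $V_{N+k}$ gives
$$Q_\psi:=M_\psi^*M_\psi=e^{\Lambda}A_\psi,\qquad A_\psi:=\mathcal T\mu_\psi .$$
If $\psi\neq0$, the density of $\mu_\psi$ is positive almost everywhere, so $A_\psi$ is positive definite.

For a unit vector $\psi$, the output $\Phi_{N,k}(|\psi\rangle\langle\psi|)=e^{-\Lambda}M_\psi M_\psi^*$ has the same nonzero spectrum as $A_\psi$. With $h(y)=-y\log y$, its entropy is $S(A_\psi)=\Lambda+E(\psi)$, where
$$E(\psi)=e^{-\Lambda}\operatorname{Tr}h(Q_\psi)=\int\phi_\psi\,d\mu_\psi,\qquad \phi_\psi(b)=\langle b_k,(-\log Q_\psi)b_k\rangle\ge0 .$$
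A *minimiser* is a unit vector minimising $E$. We abbreviate $v_N$ to $v$ in these notations.

Finally put
$$U(b)=|\langle b,v\rangle|^2,\qquad \sigma=-N\log U,\qquad m=\mu_{v},\qquad f_\psi(b)=\frac{\langle\psi,b_N\rangle}{\langle v_N,b_N\rangle}.$$
The function $f_\psi$ is holomorphic on $\{U>0\}$. It satisfies $\mu_\psi=|f_\psi|^2m$ and $|f_\psi|^2\le\|\psi\|^2e^{\sigma}$. Since $U\le e^{-c\operatorname{dist}(b,o)^2}$ and $d_N\le CN^n$,
$$\sup_N\int e^{\sigma/2}\,dm<\infty .\tag{2.1}$$

### 2.2. The four regimes

Every sequence of pairs with $N+k\to\infty$ has a subsequence of one of the following types.

* **(I)** $t\to0$.
* **(II)** $t$ converges in $(0,\infty)$.
* **(III)** $t\to\infty$ and $N\to\infty$.
* **(IV)** $N$ is constant and $k\to\infty$.

In (I)–(III) we have $N\to\infty$. In (III) and (IV) we have $x,\gamma\to1$. In limiting formulas for (II), the letters $t,x,\beta,\gamma$ denote the limits.

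Let $W=v^\perp\subset V_1$, and let $T=\mathfrak n^-v\subset W$ be the tangent space at $o$. Near $o$, the manifold $\mathcal X$ consists of the lines $[v+z+O(|z|^2)]$ with $z\in T$, the last term being holomorphic with values in $W\ominus T$. Let $b(\zeta)$ be the point with $z=\zeta/\sqrt N$, normalised by $\langle v,b(\zeta)\rangle>0$. Write $d\mathsf g=\pi^{-n}e^{-|\zeta|^2}d\zeta$, and let $\mathcal B$ be the Bargmann space of entire functions in $L^2(T,\mathsf g)$.

We embed $V_k\subset S^kV_1$ in the Fock space $\mathcal F(W)=\bigoplus_lS^lW$ by the Holstein–Primakoff isometry
$$(v+y)^{\otimes k}\mapsto\sum_l\binom kl^{1/2}y^{\otimes l}\qquad(y\in W),\tag{2.2}$$
and extend operators on $V_k$ by zero. Let $\hat n$ be the number operator and $e(\zeta)\in\mathcal F(T)$ the normalised Glauber state. Set
$$\mathcal T_\infty\mu=\int|e(\sqrt t\,\zeta)\rangle\langle e(\sqrt t\,\zeta)|\,d\mu(\zeta).$$
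A sequence of unit vectors $\psi\in V_N$ is called *tight* if $\lim_{R\to\infty}\limsup\mu_\psi(\sigma>R)=0$.

**Lemma 2.1.** *Assume $N\to\infty$.*

1. *Locally uniformly, $-N\log|\langle b(\zeta),b(\zeta')\rangle|^2\to|\zeta-\zeta'|^2$, and the density of $m$ in the variable $\zeta$ converges to that of $\mathsf g$.*
2. *For unit vectors $\psi$, a subsequence of $f_\psi(b(\zeta))$ converges locally uniformly to some $f\in\mathcal B$. If the sequence is tight, then $\|f\|=1$.*
3. *In regime* (II), *$b(\zeta)_k\to e(\sqrt t\,\zeta)$ locally uniformly. If the sequence in* (2) *is tight, then $A_\psi\to\mathcal T_\infty(|f|^2\mathsf g)$ in trace norm.*

*Proof.* Part (1) is Taylor's formula. The constant in the limiting density is fixed by (2.1) and $m(\mathcal X)=1$. Part (2) follows from $|f_\psi|^2\le e^\sigma$, Montel's theorem and (1). Part (3) follows from (2.2) and (2). ∎

### 2.3. The Gaussian inequalities

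Call $f\in\mathcal B$ *coherent* if it is a multiple of $e^{\langle\zeta_0,\zeta\rangle}$ for some $\zeta_0\in T$.

**Theorem 2.2.** *Let $f\in\mathcal B$ be a unit vector. Each of the following inequalities holds, and equality forces $f$ to be coherent.*

1. *$\int|\zeta-\zeta_0|^2|f|^2d\mathsf g\ge n$ for every $\zeta_0\in T$.*
2. *$S(\mathcal T_\infty(|f|^2\mathsf g))\ge n\log(1+t)+n\gamma$ for $0<t<\infty$.*
3. *$-\int|f|^2\log(|f|^2e^{-|\zeta|^2})\,d\mathsf g\ge n$.*

Part (1) holds because the left side equals $n+\sum_i\|\partial_if-\bar\zeta_{0,i}f\|^2$. The operator in (2) has the same spectrum as the output of the channel complementary to the quantum-limited amplifier of gain $1+t$. So (2) is the main theorem of [GHM], including its uniqueness statement, applied to the strictly concave function $h$. Part (3) is due to Lieb [L], with the equality case due to Carlen [C].

We also use the Berezin–Lieb inequalities, which follow from the concavity of $h$ (see [S]). For an operator $Q\ge0$ on $V_l$ and a bounded function $q\geq 0$ they read
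$$\operatorname{Tr}h(Q)\le d_l\int h(\langle b_l,Qb_l\rangle)\,db,\qquad \operatorname{Tr}h\Big(d_l\int q\,|b_l\rangle\langle b_l|\,db\Big)\ge d_l\int h(q)\,db.\tag{2.3}$$

### 2.4. The output of a coherent state

The projection $P$ factors through symmetrisation. If $y\in S^kV_1$ has $\hat n=l$, the symmetrisation of $v_N\otimes y$ has squared norm $\binom kl\binom{N+k}l^{-1}\|y\|^2\le x^l\|y\|^2$. Hence
$$\langle y,Q_vy\rangle\le\langle y,x^{\hat n}y\rangle\quad(y\in V_k),\qquad \|M_vb_k\|^2\le(U+x(1-U))^k\le e^{-xN(1-U)}.\tag{2.4}$$
For $F\in\mathfrak n^-$ one checks directly that
$$M_vv_k=v_{N+k},\quad Q_vv_k=v_k,\quad M_vFv_k=xFv_{N+k},\quad Q_vFv_k=xFv_k .\tag{2.5}$$
In regime (II), Lemma 2.1 gives
$$A_v\to A_\infty:=(1-x)^nx^{\hat n}|_{\mathcal F(T)},\qquad Q_v\to x^{\hat n}|_{\mathcal F(T)}\tag{2.6}$$
in trace norm.

**Lemma 2.3.** *In regimes* (I)–(III), *$\limsup E(v)/\gamma\le n$. In regime* (IV), *$E(v)\le\int\sigma\,dm$.*

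*Proof.* The first inequality of (2.3), applied to $M_vM_v^*$, gives $E(v)\le\int\sigma\,dm$. This settles (IV). It also settles (III), by (2.1) and Lemma 2.1.

By (2.4), the eigenvalues $1=q_0\ge q_1\ge\cdots$ of $Q_v$ are bounded by the corresponding eigenvalues of $x^{\hat n}$ on $\mathcal F(W)$. Also $h(y)\le\sqrt y$. In (II), dominated convergence and (2.6) therefore give $E(v)\to\beta\operatorname{Tr}(A_\infty\hat n)=n\gamma$.

In (I), write $h(q_i)=\beta q_i+xh(q_i/x)$ for $i\geq1$. We have $\sum_{i\ge1}q_i=e^\Lambda-1\le nt+O(t^2)$, and $\sum_{i\ge1}\sqrt{q_i/x}$ is bounded. So $E(v)\le n\gamma+O(t)$, and $t=o(\gamma)$. ∎

## 3. Variational conditions for minimisers

### 3.1. The Kubo–Mori form

For a positive definite operator $A$, consider the symmetric bilinear form
$$\langle Y,Y'\rangle_A=\int_0^\infty\operatorname{Tr}\big[Y(A+r)^{-1}Y'(A+r)^{-1}\big]dr=\frac{d}{ds}\Big|_{s=0}\operatorname{Tr}\,Y\log(A+sY').$$
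On Hermitian operators it defines a norm $\|\cdot\|_A$. For Hermitian $Y,Z$,
$$\|Y\|_A^2\le c^{-1}\|Y\|_{A'}^2\ \text{ if }A\ge cA',\qquad(\operatorname{Tr}YZ)^2\le\|Y\|_A^2\operatorname{Tr}AZ^2 .\tag{3.1}$$
The first inequality follows from the integral formula. The second is the Cauchy–Schwarz inequality in an eigenbasis of $A$, since the logarithmic mean is at most the arithmetic mean.

Let $\mu$ be a probability measure such that $A=\mathcal T\mu$ is positive definite. Let $a_0\ge a_1\ge\cdots$ be its eigenvalues and $e_i$ orthonormal eigenvectors. The functions $\chi_i(b)=a_i^{-1/2}\langle b_k,e_i\rangle$ are orthonormal in $L^2(\mu)$, and $\sum_ia_i|\chi_i|^2=1$. For real $g\in L^2(\mu)$,
$$\|\mathcal T(g\mu)\|_A^2=\sum_{i,j}L(a_i,a_j)|g_{ij}|^2,\qquad g_{ij}=\int g\,\overline{\chi_i}\chi_j\,d\mu,\qquad L(a,a')=\frac{aa'\log(a/a')}{a-a'} .\tag{3.2}$$
The function $L$ increases in each variable and is at most $(a+a')/2$. Introduce the weight
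$$\kappa=\gamma+1-U^k=\gamma+1-e^{-t\sigma}.$$
It satisfies $\gamma\le\kappa\le\min(2,\,C\gamma(1+\sigma))$.

Part (1) of the next lemma is a special case of the monotonicity of the Kubo–Mori metric [P]. Part (2) sharpens it for small $t$.

**Lemma 3.1.** *Put $\delta(b)=1-|\langle b_k,e_0\rangle|^2$.*

1. *We have $\|\mathcal T(g\mu)\|_A^2\le\int g^2d\mu$. The terms of* (3.2) *with $i,j\ge1$ sum to at most $\int g^2\delta\,d\mu$.*
2. *Suppose $t\to0$ and $\int(1-U^k)\,d\mu=O(t)$. Then $1-a_0=O(t)$, $\delta(o)=O(t)$, and*
$$\tfrac12(1-U^k)-Ct\le\delta\le2(1-U^k)+Ct .\tag{3.3}$$
*If moreover $\int g\,d\mu=0$, then $\|\mathcal T(g\mu)\|_A^2\le C\int g^2\kappa\,d\mu$.*

*Proof.* (1) Use $L(a_i,a_j)\le(a_i+a_j)/2$ and Bessel's inequality $\sum_j|g_{ij}|^2\le\int g^2|\chi_i|^2d\mu$. For the second statement, note that $\delta=\sum_{i\ge1}a_i|\chi_i|^2$.

(2) The hypothesis says that $\langle v_k,Av_k\rangle=1-O(t)$. This gives the bounds on $a_0$ and $\delta(o)$. Then (3.3) follows because $(1-|\langle y,y'\rangle|^2)^{1/2}$ is a metric on lines.

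In (3.2), the terms in which exactly one index is zero sum to at most
$$2L(1,Ct)\,a_0^{-1}\int g^2d\mu\le C\gamma\int g^2d\mu .$$
Since $g$ has mean zero, $a_0g_{00}=-\int g\delta\,d\mu$. So the term $i=j=0$ is at most $a_0^{-1}\int g^2\delta\,d\mu$. The remaining terms are bounded by (1), and $\delta\le C\kappa$ by (3.3). ∎

Formula (3.2) and Lemma 3.1(1) also hold for $\mathcal T_\infty$ and $\mu=\mathsf g$, with the same proofs.

**Lemma 3.2.** *If $\eta\in\mathcal B$ and $\eta(0)=0$, then $2\|\mathcal T_\infty(\operatorname{Re}\eta\cdot\mathsf g)\|^2_{A_\infty}\le\gamma\|\eta\|^2$.*

*Proof.* The eigenvalues of $A_\infty$ are $a_I=(1-x)^nx^{|I|}$, indexed by multi-indices $I$. The function $\chi_I$ is a multiple of $\bar\zeta^Ie^{-t|\zeta|^2/2}$. Let $\eta_l$ be the part of $\eta$ of degree $l$. Then $\bar\eta_l\chi_I$ lies in the span of the $\chi_{I'}$ with $|I'|=|I|+l$. Since $L(a,ax^l)=a\,l\beta/(e^{l\beta}-1)$, formula (3.2) gives
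$$2\|\mathcal T_\infty(\operatorname{Re}\eta\cdot\mathsf g)\|^2_{A_\infty}=\sum_{l\ge1}\frac{l\beta}{e^{l\beta}-1}\|\eta_l\|^2\le\frac{\beta}{e^\beta-1}\|\eta\|^2=\gamma\|\eta\|^2 .\qquad∎$$

### 3.2. The first and second variation

Choose an invariant inner product with $|\omega|=1$ and an orthonormal basis $X_a$ of $i\operatorname{Lie}(G)$. Let $\varrho$ be the half sum of the positive roots, and put $c_0=(\omega,\varrho)$. The Casimir element $\sum_aX_a^2$ acts on $V_N$ by $N^2+2c_0N$. Consequently $\sum_aX_a\otimes X_a$ acts on $V_{N+l}\subset V_N\otimes V_l$ by $Nl$.

For a unit vector $\psi\in V_N$ put
$$p_a=\langle\psi,X_a\psi\rangle,\qquad J_a(b)=\langle b,X_ab\rangle,\qquad\xi_a(b)=\frac{\langle b_N,X_a\psi\rangle}{\langle b_N,\psi\rangle}.$$
The moment map $J$ embeds $\mathcal X$ in the unit sphere. One has $|p|\le N$, with equality exactly for coherent states [DF].

Pair the Casimir identity for $b_N\otimes b_N$ with $\psi\otimes\psi$, and the one for $b_N\otimes b$ with $\psi\otimes b$. This gives
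$$\sum_a\xi_a^2=N^2,\qquad\sum_a\xi_aJ_a=N .\tag{3.4}$$
Also $\int\xi\,d\mu_\psi=p$ and $\int|\xi|^2d\mu_\psi=N^2+2c_0N$. Therefore
$$\int|\operatorname{Im}\xi|^2d\mu_\psi=c_0N,\qquad\int|\operatorname{Re}\xi-p|^2d\mu_\psi=c_0N+N^2-|p|^2 .\tag{3.5}$$

**Proposition 3.3.** *Let $\psi$ be a minimiser and $A=A_\psi$.*

1. *If $\dot A$ is the derivative of $A_{\psi+s\psi'}$ at $s=0$, for any $\psi'\in V_N$, then $-\operatorname{Tr}\dot A\log A=S(A)\operatorname{Tr}\dot A$.*
2. *For all Hermitian operators $Z_a$ on $V_k$,*
$$\Big(\sum_a\int(\operatorname{Re}\xi_a-p_a)\langle b_k,Z_ab_k\rangle\,d\mu_\psi\Big)^2\le c_0N\sum_a\operatorname{Tr}AZ_a^2 .$$

*Proof.* The function
$$\mathcal S(\varphi)=\operatorname{Tr}h(A_\varphi)-h(\|\varphi\|^2)-S(A)\|\varphi\|^2$$
is smooth and nonnegative on $V_N\setminus\{0\}$, and it vanishes at $\psi$. The vanishing of its differential at $\psi$ is (1).

Consider $\mathcal S(e^{z(X_a-p_a)}\psi)$ for $z\in\mathbb C$. By $G$-invariance it depends only on $\operatorname{Re}z$, so its derivative $\partial_z^2$ at $0$ is nonnegative. The derivative $\partial_z$ of $A_\varphi$ along this family is the traceless operator $D_a=\mathcal T((\xi_a-p_a)\mu_\psi)$. The terms containing $\partial_z^2A_\varphi$ cancel by (1). Hence $-\langle D_a,D_a\rangle_A\ge0$, which gives
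$$\|\mathcal T((\operatorname{Re}\xi_a-p_a)\mu_\psi)\|_A^2\le\|\mathcal T(\operatorname{Im}\xi_a\,\mu_\psi)\|_A^2 .$$
By Lemma 3.1(1) and (3.5), the right sides sum to at most $c_0N$. Now (3.1) and the Cauchy–Schwarz inequality give (2). ∎

## 4. Convergence of minimisers to coherent states

**Proposition 4.1.** *Let $\psi$ be a sequence of minimisers in one of the regimes* (I)–(IV). *Along a subsequence, $\max_b|\langle b_N,\psi\rangle|\to1$. In regime* (I) *we also have*
$$\iint\big(1-|\langle b,b'\rangle|^{2k}\big)\,d\mu_\psi(b)\,d\mu_\psi(b')\le(2n+o(1))\,t .\tag{4.1}$$

*Proof.* In (I)–(III) it suffices to show that, after translation by $G$, the sequence is tight and its limit $f$ from Lemma 2.1 is coherent. Indeed, in that case $|f(\zeta)|^2e^{-|\zeta|^2}$ attains the value $1$.

*Regime* (I). Let $1-\theta$ be the largest eigenvalue of $A_\psi$. By Lemma 2.3,
$$\max\big(-\log(1-\theta),\ \theta\log(1/\theta)\big)\le S(A_\psi)\le S(A_v)\le(n+o(1))\,t\log(1/t).$$
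So $\theta\to0$, and then $\theta\le(n+o(1))t$. The left side of (4.1) equals $1-\operatorname{Tr}A_\psi^2\le2\theta$, which proves (4.1).

After a translation we may assume that $\int(1-e^{-t\sigma})\,d\mu_\psi\le2\theta$. The sequence is then tight. Divide (4.1) by $t$ and apply Fatou's lemma. It follows that the measure $|f|^2\mathsf g$ has variance at most $n$, so $f$ is coherent by Theorem 2.2(1).

*Tightness in regimes* (II) *and* (III). Put $\bar J=\int J\,d\mu_\psi$ and $y=1-|\bar J|$. Apply Proposition 3.3(2) with $Z_a=X_a-k\bar J_a$. By (3.4), the sum on the left is $k(N-p\cdot\bar J)\ge kNy$. The sum on the right is $k^2(1-|\bar J|^2)+2c_0k$. Therefore
$$(Ny)^2\le2c_0Ny+2c_0^2/t,$$
and $Ny$ is bounded. Since $\iint|J(b)-J(b')|^2d\mu_\psi d\mu_\psi\le4y$, a translation gives $\int|J-J(o)|^2d\mu_\psi\le C/N$. As $J$ is an embedding, the sequence is tight.

*Regime* (II). By Lemmas 2.1(3) and 2.3 and the lower semicontinuity of the entropy,
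$$S(\mathcal T_\infty(|f|^2\mathsf g))\le n\log(1+t)+n\gamma .$$
So $f$ is coherent by Theorem 2.2(2).

*Regime* (III). The second inequality of (2.3) gives
$$E(\psi)\ge-\int\log|\langle b_N,\psi\rangle|^2\,d\mu_\psi-\log(d_{N+k}/d_k).$$
The last term tends to zero. By Fatou's lemma and Lemma 2.3, equality holds in Theorem 2.2(3). So $f$ is coherent.

*Regime* (IV). We may assume that $\psi$ converges in $V_N$. For continuous real functions $g_a$, take $Z_a=d_k\mathcal T(g_a\,db)$. Then $Z_a^2\le d_k\mathcal T(g_a^2\,db)$ by Kadison's inequality. The kernels $d_k|\langle b,b'\rangle|^{2k}$ form an approximate identity on $\mathcal X$. So for the limit vector, Proposition 3.3(2) gives
$$\Big(\int(\operatorname{Re}\xi-p)\cdot g\,d\mu_\psi\Big)^2\le c_0N\int|g|^2d\mu_\psi .$$
By density, $\int|\operatorname{Re}\xi-p|^2d\mu_\psi\le c_0N$. Then (3.5) gives $|p|=N$, so the limit is coherent. ∎

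The limiting problem in regime (IV) is the one solved in [Z]. We have included an argument to keep the paper self-contained.

## 5. The linearised Euler–Lagrange equation

In Subsections 5.1–5.3, $\psi$ is a sequence of *non-coherent* minimisers in one of the four regimes. We translate it so that $|\langle b_N,\psi\rangle|$ is maximal at $o$, and adjust its phase. By Proposition 4.1 we may then write
$$\psi=\frac{v_N+\mathbf w}{\sqrt{1+\varepsilon^2}},\qquad\mathbf w\perp v_N,\qquad0<\varepsilon=\|\mathbf w\|\to0 .$$
Put $w=f_{\mathbf w}$. Maximality at $o$ gives $\mathbf w\perp\mathfrak n^-v_N$, so $w$ vanishes to second order at $o$. Write $\phi=\phi_\psi$ and
$$\rho=\frac{|1+w|^2}{1+\varepsilon^2},\qquad\rho_s=1-s+s\rho,\qquad A_s=\mathcal T(\rho_sm)\qquad(0\le s\le1).$$
Thus $A_s$ joins $A_v$ to $A_\psi$. For real functions $g,g'$ set $(g,g')_s=\langle\mathcal T(gm),\mathcal T(g'm)\rangle_{A_s}$, and let $\|g\|_s$ be the associated seminorm.

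In regime (I) the measures $\rho_sm$ satisfy the hypothesis of Lemma 3.1(2), uniformly in $s$. For $m$ this holds because $\int(1-U^k)dm=1-e^{-\Lambda}$. For $\mu_\psi$, restrict $b'$ in (4.1) to $\{\sigma\le1\}$, which has $\mu_\psi$-measure at least $c$, and use the triangle inequality. Lemma 3.1 therefore gives, for $s<1$,
$$\|g\|_s^2\le\int\frac{g^2}{\rho_s}\,dm,\qquad\|g\|_s^2\le C\int\frac{g^2}{\rho_s}\,\kappa\,dm .\tag{5.1}$$
In regime (I) the second bound requires $\int g\,dm=0$. In the other regimes $\kappa\ge c$, and it holds for all $g$.

### 5.1. The basic identity

Let $H$ be a regular dominant element of the coroot lattice. The circle $e^{i\vartheta H}$ preserves $U$, $m$, $\kappa$ and $\phi_v$. Moreover $w(e^{i\vartheta H}b)$ is a polynomial in $e^{-i\vartheta}$ without constant term. Hence $w$ and $w^2$ have mean zero on each orbit. By Jensen's formula, $\log|1+w|$ has nonnegative mean on each orbit.

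**Lemma 5.1.** *We have*
$$\int|w|^2\big(\phi-E(\psi)\big)\,dm=\Xi,\qquad\text{where}\quad\Xi:=\int_0^1(\operatorname{Re}w,\rho-1)_s\,ds .\tag{5.2}$$

*Proof.* Apply Proposition 3.3(1) with $\psi'=\mathbf w$. Then $\dot A$ is a multiple of $\mathcal T((\operatorname{Re}w+|w|^2)m)$, so the left side of (5.2) equals $\operatorname{Tr}\,\mathcal T(\operatorname{Re}w\cdot m)\log A_\psi$. The same expression with $A_v$ in place of $A_\psi$ equals $-\int\operatorname{Re}w\,(\phi_v+\Lambda)\,dm=0$. Now differentiate along the path $A_s$. ∎

For a circle-invariant Borel set $Y\subset\mathcal X$ put
$$\mathcal J(Y)=\int_Y(|w|^2+\varepsilon^2)\,\kappa\,dm .$$

**Lemma 5.2.** *For every such $Y$,*
$$\int_0^1\!\!\int_Y\big(s^{-1/2}|w|^2+s^{1/2}(\rho-1)^2\big)\frac{\kappa}{\rho_s}\,dm\,ds\le C\mathcal J(Y).$$
*In particular $|\Xi|\le C\mathcal J(\mathcal X)$.*

*Proof.* Where $\rho\ge\frac14$ we have $\rho_s\ge\max(\frac14,s\rho)$. Hence
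$$\frac{(\rho-1)^2}{\rho_s}\le\frac Cs(\sqrt\rho-1)^2\le\frac Cs(|w|+\varepsilon)^2,$$
and this region contributes at most $C\mathcal J(Y)$.

Where $\rho<\frac14$ we have $|w|\le2$, and
$$\int_0^1s^{-1/2}\rho_s^{-1}ds\le C\log(1/\rho)\le C(\rho-1-\log\rho).$$
The function $\rho-1-\log\rho$ is nonnegative everywhere. By the remarks preceding Lemma 5.1, its mean on each circle orbit is at most the mean of $|w|^2+\varepsilon^2$. So this region also contributes at most $C\mathcal J(Y)$.

The bound on $\Xi$ follows from (5.1) and the Cauchy–Schwarz inequality, since $\operatorname{Re}w$ and $\rho-1$ have mean zero. ∎

### 5.2. Compactness of the normalised perturbation

**Lemma 5.3.** *We have*
$$\lim_{R\to\infty}\liminf\ \inf_{\sigma>R}\phi/\kappa=\infty .\tag{5.3}$$
*Along a subsequence the following pointwise bounds hold.*

* *In regime* (I), *$\liminf\phi(b(\zeta))/\gamma\ge|\zeta-\zeta_0|^2$ for some $\zeta_0\in T$.*
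* *In regimes* (II) *and* (III), *$\liminf\phi(b(\zeta))/\gamma\ge|\zeta|^2$.*
* *In regime* (IV), *$\liminf\phi\ge\sigma$.*

*Proof.* By Jensen's inequality,
$$\phi(b)\ge-2\log\|M_\psi b_k\|\ge-2\log(\|M_vb_k\|+\varepsilon).$$
Together with (2.4) and $\kappa\le2$, this proves (5.3) in (II) and (III), and the pointwise bound in (III). In (IV),
$$\|M_vb_k\|^2=d_{N+k}\int U(b')^N|\langle b,b'\rangle|^{2k}db'\longrightarrow e^{-\sigma(b)}$$
uniformly, which proves both claims.

For the pointwise bound in (II), use $\phi(b)\ge\langle b_k,-\log(Q_\psi+r)b_k\rangle$ with $r>0$. Pass to the limit using $\|Q_\psi-Q_v\|\to0$, (2.6) and Lemma 2.1(3), and then let $r\to0$. The result is the expectation of $\beta\hat n$ in $e(\sqrt t\,\zeta)$, which is $\gamma|\zeta|^2$.

In (I), apply Lemma 3.1(2) to $\mu_\psi$. All eigenvalues of $Q_\psi$ except the largest are $O(t)$, so $\phi\ge(\beta-C)\delta$. On $\{\sigma>R\}$ we eventually have $1-U^k\ge tR/2$. For large $R$, (3.3) then gives
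$$\phi\ge\tfrac18\beta(1-U^k),\qquad\kappa\le(1+2\beta/R)(1-U^k)$$
on this set. Since $\beta\to\infty$, this proves (5.3).

For the pointwise bound in (I), let $\pi_T$ be the projection of $\mathcal F(W)$ onto the subspace $T$ of the one-particle space. Choose the phase of $e_0$ so that $\langle v_k,e_0\rangle\to1$. Since $\delta(o)=O(t)$, we may assume that $t^{-1/2}\pi_Te_0\to\zeta_0$. By (2.2), $t^{-1/2}\pi_Tb(\zeta)_k\to\zeta$. The bound now follows from
$$\delta(b)=\|e_0\wedge b_k\|^2\ge\big\|\langle v_k,e_0\rangle\pi_Tb_k-\langle v_k,b_k\rangle\pi_Te_0\big\|^2 .\qquad∎$$

**Proposition 5.4.** *We have*
$$\mathcal J(\mathcal X)\le C\gamma\varepsilon^2,\qquad\lim_{R\to\infty}\limsup\frac{\mathcal J(\sigma>R)}{\gamma\varepsilon^2}=0 .\tag{5.4}$$
*Along a subsequence, $\liminf\Xi/(\gamma\varepsilon^2)$ is positive in regime* (I) *and greater than $1$ in regimes* (II)–(IV).

*Proof.* Let $\mathcal I=\int|w|^2\kappa\,dm$. Then $\mathcal I\ge\gamma\varepsilon^2$, and $\mathcal J(\mathcal X)\le C\mathcal I$ by (2.1). Lemmas 2.3, 5.1 and 5.2 give
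$$\int|w|^2\phi\,dm\le C_1\mathcal I .$$
By (5.3), choose $R$ such that eventually $\phi\ge2C_1\kappa$ on $\{\sigma>R\}$. This set then carries at most half of $\mathcal I$. On its complement $\kappa\le C\gamma$, so $\mathcal I\le C\gamma\varepsilon^2$. A second application of (5.3), together with (2.1), gives the other half of (5.4).

Since $\kappa\ge\gamma$, the unit vectors $\mathbf w/\varepsilon$ are tight. In (I)–(III) we may therefore assume that $w/\varepsilon$ converges to a unit vector $\eta\in\mathcal B$ vanishing to second order at $0$. We apply Fatou's lemma to the left side of (5.2), using Lemmas 2.3 and 5.3 and $E(\psi)\le E(v)$.

* In (I) the lower limit is at least $\int|\zeta-\zeta_0|^2|\eta|^2d\mathsf g-n$. This is positive by Theorem 2.2(1), because $\eta(0)=0$ prevents $\eta$ from being coherent.
* In (II) and (III) it is at least $\int|\zeta|^2|\eta|^2d\mathsf g-n=\sum_i\|\partial_i\eta\|^2\ge2$.
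* In (IV) we may assume that $\mathbf w/\varepsilon$ converges to a unit vector $\eta\in V_N$ orthogonal to $v_N$ and to $\mathfrak n^-v_N$. The lower limit is at least $\int\sigma\,d\mu_\eta-\int\sigma\,dm$, which exceeds $1$ by Proposition 6.1. ∎

### 5.3. The upper bound

**Proposition 5.5.** *In regime* (I), *$\Xi=o(\gamma\varepsilon^2)$. In regimes* (II)–(IV), *$\limsup\Xi/(\gamma\varepsilon^2)\le1$.*

*Proof. Regimes* (II)–(IV). Fix $R$, and split both arguments of $(\operatorname{Re}w,\rho-1)_s$ into their restrictions to $\{\sigma\le R\}$ and $\{\sigma>R\}$. By (5.1) and Lemma 5.2, the terms involving the second set contribute at most
$$C\sqrt{\mathcal J(\sigma>R)\,\mathcal J(\mathcal X)}$$
to $\Xi$. By (5.4), this is negligible compared with $\gamma\varepsilon^2$ as $R\to\infty$.

On $\{\sigma\le R\}$ we have $|w|\le\varepsilon e^{R/2}$. Hence $\rho-1=2\operatorname{Re}w+O(\varepsilon^2)$ and $\rho_s=1+O(\varepsilon)$ there. Put $g=\varepsilon^{-1}\operatorname{Re}w\cdot1_{\sigma\le R}$. By (5.1), the remaining term equals
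$$\varepsilon^2\Big(2\int_0^1\|g\|_s^2\,ds+O(\varepsilon)\Big).$$

In (III) and (IV), the first bound of (5.1) and $\int w^2dm=0$ give $2\|g\|_s^2\le1+o(1)$, uniformly in $s$. This suffices, since $\gamma\to1$.

In (II), the operators $Y=\mathcal T(gm)$ converge in trace norm to $Y_R=\mathcal T_\infty(\operatorname{Re}\eta\cdot1_{|\zeta|^2\le R}\,\mathsf g)$, and $A_s\to A_\infty$. We also have $\pm Y\le C_RA_s$, which implies
$$\operatorname{Tr}\big[(Y(A_s+r)^{-1})^2\big]\le C_R^2\operatorname{Tr}\big[A_s^2(A_s+r)^{-2}\big].$$
Both sides converge for each $r>0$. The right side has integral $C_R^2$ over $r$, and so does its limit. By the generalised dominated convergence theorem, $\|g\|_s\to\|Y_R\|_{A_\infty}$, and the convergence is bounded in $s$.

As $R\to\infty$, Lemma 3.1(1) shows that $\|Y_R\|_{A_\infty}\to\|\mathcal T_\infty(\operatorname{Re}\eta\cdot\mathsf g)\|_{A_\infty}$. Lemma 3.2 completes this case.

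*Regime* (I). We first show that
$$\|\operatorname{Re}w\|_0^2=o(\gamma\varepsilon^2).\tag{5.5}$$
Use (3.2) with $\mu=m$ and $g=\operatorname{Re}w$. By (2.4) and (2.5), we may take $e_0=v_k$ and $e_1,\dots,e_n\in\mathfrak n^-v_k$. There are three kinds of terms.

* The terms with $i,j\ge1$ sum to at most $\int|w|^2(1-U^k)\,dm\le tR\varepsilon^2+\mathcal J(\sigma>R)$, for every $R$. By (5.4) this is $o(\gamma\varepsilon^2)$.
* For $0\le j\le n$, the coefficient $g_{0j}$ is a linear combination of $\langle M_vv_k,M_{\mathbf w}e_j\rangle$ and $\langle M_{\mathbf w}v_k,M_ve_j\rangle$. Both vanish by (2.5), because $\mathbf w$ is orthogonal to $v_N$ and to $\mathfrak n^-v_N$.
* For $j>n$ we have $a_j\le e^\Lambda-1-nx=O(t^2)$. So the terms with indices $0$ and $j>n$ sum to at most $CL(1,Ct^2)\varepsilon^2=o(\gamma\varepsilon^2)$.

This proves (5.5).

Since $A_s\ge(1-s)A_v$, (3.1) gives $\|\operatorname{Re}w\|_s^2\le(1-s)^{-1}\|\operatorname{Re}w\|_0^2$. We use this for $s\le1-r$, where $0<r<\frac12$. For $s>1-r$ we use (5.1) and Lemma 5.2, noting that eventually $\rho_s\ge\frac14$ on $\{\sigma\le R\}$. This gives
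$$\int_0^1s^{-1/2}\|\operatorname{Re}w\|_s^2\,ds\le\frac2r\|\operatorname{Re}w\|_0^2+Cr\,\mathcal J(\mathcal X)+C\mathcal J(\sigma>R).$$
As $r$ and $R$ are arbitrary, the left side is $o(\gamma\varepsilon^2)$ by (5.4) and (5.5). On the other hand, $\int_0^1s^{1/2}\|\rho-1\|_s^2\,ds\le C\gamma\varepsilon^2$ by (5.1), Lemma 5.2 and (5.4). The Cauchy–Schwarz inequality gives $\Xi=o(\gamma\varepsilon^2)$. ∎

### 5.4. The minimal output entropy and the capacity

**Theorem 5.6.** *For all but finitely many $(N,k)$, the density matrices minimising the output entropy of $\Phi_{N,k}$ are exactly the projections onto coherent states.*

*Proof.* Suppose that infinitely many pairs admit a non-coherent minimiser. A subsequence lies in one of the regimes (I)–(IV), and there Propositions 5.4 and 5.5 contradict each other. So, with finitely many exceptions, every pure minimiser is coherent. Pure minimisers exist by compactness and concavity, and all coherent states have the same output entropy by covariance.

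Now suppose that a minimising density matrix has rank greater than one. By strict concavity of $S$, the eigenvectors spanning its range are minimisers with a common output. They are therefore distinct coherent states with a common output. This is impossible: by (2.4) and (2.5), the largest eigenvalue of the output of $b_N$ is simple, with eigenvector $b_{N+k}$. ∎

*Proof of Corollary 1.2.* The map $\psi\mapsto e^{-\Lambda/2}M_\psi\in V_{N+k}\otimes V_k^*$ is a Stinespring isometry for $\Phi_{N,k}$. The complementary channel sends $|\psi\rangle\langle\psi|$ to the transpose of $\mathcal T\mu_\psi$, so it is entanglement breaking. For complements of entanglement breaking channels, the minimal output entropy $S_{\min}$ is additive under tensor products [KMNR]. Hence the capacity is at most $\log d_{N+k}-S_{\min}$.

The invariant ensemble of coherent states has maximally mixed average output. By Theorem 5.6 its Holevo quantity attains this bound. ∎

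## 6. Appendix

We prove the spectral gap estimate used in regime (IV).

**Proposition 6.1.** *For $\eta\in V_N$ put $B(\eta)=\int\sigma\,d\mu_\eta-\|\eta\|^2\int\sigma\,dm$. If $\eta\perp v_N$, then $B(\eta)\ge\|\eta\|^2$. The inequality is strict if moreover $\eta\ne0$ and $\eta\perp\mathfrak n^-v_N$.*

*Proof.* The Hermitian form $B$ is finite because $\log U$ is integrable. It is invariant under the maximal torus. So we may assume that $\eta\neq0$ has weight $N\omega-\nu$ with $\nu\ne0$. Then $(\omega,\nu)>0$.

For positive roots $\alpha$, choose root vectors $E_\alpha$ such that $[E_\alpha,E_\alpha^*]$ acts on weight vectors by $(\alpha,\cdot)$. Put $F_\eta(u)=\int U^u\,d\mu_\eta$. For an integer $u\ge0$, the map $\eta\mapsto P(\eta\otimes v_u)\in V_{N+u}$ commutes with the $E_\alpha$, and
$$\|P(\eta\otimes v_u)\|^2=\frac{d_{N+u}}{d_N}F_\eta(u).$$
Evaluating the Casimir element on $P(\eta\otimes v_u)$ therefore gives
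$$\sum_{\alpha>0}F_{E_\alpha\eta}(u)=\lambda(u)F_\eta(u),\qquad\lambda(u)=((N+u)\omega+\varrho,\nu)-\tfrac12|\nu|^2 .$$
Both sides are holomorphic and of polynomial growth in $\operatorname{Re}u>0$, and continuous up to the boundary. By Carlson's theorem the identity holds for all real $u\ge0$. Its value and its derivative at $u=0$ give
$$\sum_{\alpha>0}\|E_\alpha\eta\|^2=\lambda(0)\|\eta\|^2,\qquad\lambda(0)B(\eta)=\sum_{\alpha>0}B(E_\alpha\eta)+N(\omega,\nu)\|\eta\|^2 .$$
Here $\lambda(0)>0$, since $\eta$ is not a highest weight vector.

We now argue by induction on the height of $\nu$. For $\alpha\ne\nu$ the induction hypothesis gives $B(E_\alpha\eta)\ge\|E_\alpha\eta\|^2$. If $\nu$ is a root, then $E_\nu\eta$ is a multiple of $v_N$, so $B(E_\nu\eta)=0$. With the convention $E_\nu=0$ when $\nu$ is not a root, we obtain
$$\lambda(0)\big(B(\eta)-\|\eta\|^2\big)\ge N(\omega,\nu)\|\eta\|^2-|\langle E_\nu^*v_N,\eta\rangle|^2 .$$
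Since $\|E_\nu^*v_N\|^2\le N(\omega,\nu)$, the right side is nonnegative. It is positive if $\eta\perp\mathfrak n^-v_N$. ∎

## References

[BE] G. Bianchi, H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991), 18–24.

[C] E. A. Carlen, *Some integral identities and inequalities for entire functions and their application to the coherent state transform*, J. Funct. Anal. 97 (1991), 231–249.

[DF] R. Delbourgo, J. R. Fox, *Maximum weight vectors possess minimal uncertainty*, J. Phys. A 10 (1977), L233–L235.

[FL] R. L. Frank, E. H. Lieb, *Sharp constants in several inequalities on the Heisenberg group*, Ann. of Math. 176 (2012), 349–381.

[GHM] V. Giovannetti, A. S. Holevo, A. Mari, *Majorization and additivity for multimode bosonic Gaussian channels*, Theoret. Math. Phys. 182 (2015), 284–293.

[KMNR] C. King, K. Matsumoto, M. Nathanson, M. B. Ruskai, *Properties of conjugate channels with applications to additivity and multiplicativity*, Markov Process. Related Fields 13 (2007), 391–423.

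[L] E. H. Lieb, *Proof of an entropy conjecture of Wehrl*, Comm. Math. Phys. 62 (1978), 35–41.

[LS1] E. H. Lieb, J. P. Solovej, *Proof of an entropy conjecture for Bloch coherent spin states and its generalizations*, Acta Math. 212 (2014), 379–398.

[LS2] E. H. Lieb, J. P. Solovej, *Proof of the Wehrl-type entropy conjecture for symmetric $SU(N)$ coherent states*, Comm. Math. Phys. 348 (2016), 567–578.

[P] D. Petz, *Monotone metrics on matrix spaces*, Linear Algebra Appl. 244 (1996), 81–96.

[R] R. Reuvers, *Minimal output entropy for the channels that add or remove a box of a Young diagram, and a Pauli principle for every permutation symmetry*, arXiv:2609.33498.

[S] B. Simon, *The classical limit of quantum partition functions*, Comm. Math. Phys. 71 (1980), 247–276.

[Z] Zhang, work on the Wehrl entropy bound for compact connected semisimple Lie groups, quoted here from [R], where it is reference 50.
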